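# Planes of skew-symmetric matrices of constant rank: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vector bundle on $\mathbb P^2$ is the cokernel of a skew-symmetric matrix of linear forms if and only if it is $0$-regular, and we give a formula for such a matrix. We then determine all pairs of Chern classes that occur. This completely answers a question of Boralevi and Mezzetti, who settled the range $c_1^2<4c_2$. We also find all irreducible components of the scheme of planes of constant corank two, with their dimensions, and we determine the bundles and Chern classes that occur for symmetric matrices.

## 1. Introduction

We work over $\mathbb C$ and write $\mathcal O=\mathcal O_{\mathbb P^2}$. A *net* is an $N\times N$ matrix $A$ of linear forms in $x_0,x_1,x_2$. If $A^t=\pm A$ and $A$ has constant rank on $\mathbb P^2$, then its cokernel $E$ is a vector bundle. With $V=\mathbb C^N$, there is an exact sequence
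$$0\to E^*(-1)\xrightarrow{\ \pi^t\ }V^*\otimes\mathcal O(-1)\xrightarrow{\ A\ }V\otimes\mathcal O\xrightarrow{\ \pi\ }E\to0. \tag{1}$$
Throughout, $r=\operatorname{rk}E\ge 1$, $c=c_1(E)$ and $y=c_2(E)$. By (1), the rank of $A$ is $2c$ and $N=2c+r$.

Boralevi and Mezzetti [BM] call $(c,y)$ *$m$-effective* if it comes from a skew-symmetric net with $r=2$. They ask for all such pairs.

### Previous results

Manivel and Mezzetti [MM] treated $c=2$ and found four components in the space of planes. Fania and Mezzetti [FM] treated $c=3$. To my knowledge, the best results for general $c$ are those of [BM]:

* The conditions $H^1(E(-1))=0$ and $0\le y\le\binom{c+1}2$ are necessary.
* Every pair with $c^2/4<y\le\binom{c+1}2$ is $m$-effective. This is their main theorem.
* For $y\le c^2/4$ they give examples, obstructions, and the full answer for $c\le8$.

Their bundles are quotients, by trivial subbundles, of direct sums of line bundles and copies of $T_{\mathbb P^2}(-1)$. They note that they know no others. Later work gives further constructions [BFL] and classifications in rank at most six [MMR]. The structure of the parameter space is listed as an open problem in [Me].

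### New results

Call a coherent sheaf $F$ on $\mathbb P^2$ *regular* if $H^1(F(-1))=H^2(F(-2))=0$. Equivalently, $F$ is globally generated and $H^1(F(-1))=0$.

**Theorem A.** *A vector bundle on $\mathbb P^2$, of any rank, is the cokernel of a skew-symmetric net if and only if it is regular.*

**Theorem B.** *Let $c\ge1$ and $r\ge2$. There is a skew-symmetric net of size $2c+r$ and constant rank $2c$ whose cokernel has $c_2=y$ if and only if $0\le y\le\binom{c+1}2$ and $y$ lies in none of the open intervals*
$$\Big(\,kc-\tbinom k2,\ (k+1)(c-k-1)\Big),\qquad k\ge0,\quad \tbinom{k+3}2\le c. \tag{2}$$

The case $r=2$ is the complete list of $m$-effective pairs. The $k$-th interval contains $c+1-\binom{k+3}2$ integers. The threshold $c^2/4$ of [BM] is thus replaced by the optimal one, the right endpoint of the last interval, which is asymptotic to $\sqrt2\,c^{3/2}$. The obstruction is essentially that of [BM, Prop. 5.1]. What is new is that every other value occurs.

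Let $X_c$ be the scheme of skew-symmetric nets of size $2c+2$ and constant rank $2c$. It is cut out by the coefficients of $\operatorname{Pf}(A)$ in the open set where $A$ has rank at least $2c$ everywhere. It is a principal $GL_3$-bundle over the Fano scheme of planes in the smooth locus of the Pfaffian hypersurface. Every component has dimension at least
$$\rho=3\tbinom{2c+2}2-\tbinom{c+3}2=\tfrac12c(11c+13).$$

**Theorem C.** *For $c\ge1$, the irreducible components of $X_c$ are exactly the following.*

1. *One generically smooth component of dimension $\rho$ for each integer $y$ with $c^2/4\le y\le\binom{c+1}2$. Its general cokernel is slope-semistable with $c_2=y$.*
2. *One component of dimension $\rho+\binom{c-2k-1}2-z$ for each pair of integers $(k,z)$ with*
$$0\le k<c/2,\qquad 0\le z\le\min\Big\{\tbinom{k+1}2,\tbinom{c-2k-1}2\Big\}.$$
*Its general cokernel is an extension of $\mathcal I_Z(k)$ by $\mathcal O(c-k)$, where $Z$ has length $z$. It is generically reduced if and only if $z=0$.*

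For $c=2$ this gives the four components of [MM]. The number of components is asymptotic to $c^3/108$. Generically non-reduced components exist exactly when $c\ge5$.

For a bundle $E$, put $m(E)=\max\{t:H^0(E(-t))\ne0\}$.

**Theorem D.** *A vector bundle $E$ on $\mathbb P^2$ is the cokernel of a symmetric net if and only if it is regular, $w=h^0(E(-1))$ is even, and $m(E)(m(E)+1)\le w$. For $c\ge1$ and $r\ge2$, the values $c_2=y$ that occur are exactly those with*
$$c^2/4\le y\le\tbinom{c+1}2,\qquad y\equiv\tbinom{c+1}2\pmod 2.$$

Proposition 3 below also classifies, up to congruence, all symmetric or skew-symmetric nets with a given cokernel bundle.

### Standard facts

We use the following.

* If $F$ is regular, then it is globally generated. For $t\ge0$, the sheaf $F(t)$ is regular and $H^0(F)\otimes H^0(\mathcal O(t))\to H^0(F(t))$ is onto [Mu, Lecture 14].
* A bundle $M$ on $\mathbb P^2$ with $H^1(M(t))=0$ for all $t$ is a sum of line bundles (Horrocks; see [OSS]).
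* A rank two bundle is slope-semistable exactly when $m(E)\le c/2$, and then $c^2\le4y$ [HL, Thm. 3.4.1].

For a regular bundle, Riemann–Roch gives
$$w:=h^0(E(-1))=\tbinom{c+1}2-y .$$

## 2. Proof of Theorem A

Suppose $E$ is the cokernel of a net $A$. Then $E$ is globally generated. The group $H^1(E(-1))$ embeds in $H^2((\operatorname{im}A)(-1))$, which is a quotient of $H^2(\mathcal O(-2))^N=0$. So $E$ is regular.

Conversely, let $E$ be a regular bundle.

**Step 1: a subsheaf with a linear resolution.** Choose distinct points $p_1,\dots,p_w$ off the line $x_0=0$, and surjections $E\to\mathbb C_{p_j}$, such that the induced map $H^0(E(-1))\to\mathbb C^w$ is bijective. This can be done one point at a time: if a nonzero section is killed by all the maps chosen so far, choose a new point and a functional that does not kill it. Put
$$G=\ker\Big(E\to\bigoplus_j\mathbb C_{p_j}\Big).$$
All cohomology of $G(-1)$ vanishes, and $H^2(G(-2))=H^2(E(-2))=0$. So $G$ is regular.

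Let $M$ be the kernel of $H^0(G)\otimes\mathcal O\to G$. It is locally free, because $G$ is torsion-free on a smooth surface. We have $H^1(M(t))=0$ for $t\ge0$ by regularity of $G$, and for $t<0$ because $H^0(G(t))=0$. Hence $M$ is a sum of line bundles. Since $H^0(M)=0$ and $H^2(M(-1))=H^1(G(-1))=0$, every summand is $\mathcal O(-1)$. We obtain
$$0\to\mathcal O(-1)^c\xrightarrow{\ B\ }\mathcal O^{c+r}\to G\to0,\qquad B=x_0B_0+x_1B_1+x_2B_2 .$$

**Step 2: the matrix.** At $p_j=[1:\lambda_j:\mu_j]$, the stalk of $G$ is isomorphic to $\mathfrak m_{p_j}\oplus\mathcal O_{p_j}^{r-1}$. So $B$ has rank $c-1$ at each $p_j$, and rank $c$ elsewhere. Let $\kappa_j$ span $\ker B(p_j)$, and put
$$e_j=B_1\kappa_j,\qquad f_j=B_2\kappa_j,\qquad u_j=x_1-\lambda_jx_0,\qquad v_j=x_2-\mu_jx_0 .$$
Then
$$B\kappa_j=u_je_j+v_jf_j. \tag{3}$$
Define a skew-symmetric net of size $2c+r$ by
$$A=\begin{pmatrix}D&B\\-B^t&0\end{pmatrix},\qquad D=x_0\sum_{j=1}^w\big(e_jf_j^t-f_je_j^t\big).$$

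**Step 3: the rank is constant.** Regard $D$ as the bivector $x_0\sum e_j\wedge f_j$. Let $\overline D(p)$ be the image of $D(p)$ in $\Lambda^2\operatorname{coker}B(p)$. Row and column operations give
$$\operatorname{rk}A(p)=2\operatorname{rk}B(p)+\operatorname{rk}\overline D(p).$$
If $p\ne p_j$, then $u_j$ and $v_j$ do not both vanish at $p$. By (3), $e_j\wedge f_j$ then maps to zero in $\Lambda^2\operatorname{coker}B(p)$. Hence $A$ has rank $2c$ away from $p_1,\dots,p_w$.

At $p=p_j$ only the term $e_j\wedge f_j$ can survive. We show that it does. Complete $\kappa_j$ to a basis of $\mathbb C^c$, and let $h$ be the wedge product of the images under $B(p)$ of the other $c-1$ basis vectors. Modulo $\mathfrak m_p^2$, the maximal minors of $B$ are, up to a nonzero constant, the coordinates of
$$u_j\,(e_j\wedge h)+v_j\,(f_j\wedge h).$$
These minors generate the $r$-th Fitting ideal of $\mathfrak m_p\oplus\mathcal O_p^{r-1}$, which is $\mathfrak m_p$. So $e_j\wedge h$ and $f_j\wedge h$ are linearly independent. Equivalently, $e_j$ and $f_j$ are independent in $\operatorname{coker}B(p)$. Thus $\operatorname{rk}A(p)=2(c-1)+2=2c$.

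**Step 4: the cokernel.** By Step 3, $E'=\operatorname{coker}A$ is a bundle of rank $r$. The inclusion of the first summand $\mathcal O^{c+r}$ induces a map $G\to E'$. Away from the $p_j$ this map is onto, because $B^t$ is onto there, and hence it is an isomorphism. So the bundles $E$ and $E'$ are isomorphic off a finite set. By Hartogs' theorem, $E\cong E'$. ∎

## 3. Proof of Theorem B

By Theorem A, we must find the Chern classes of regular bundles of rank $r\ge 2$. If $E$ is such a bundle, $r-2$ general sections give an exact sequence of bundles
$$0\to\mathcal O^{r-2}\to E\to E'\to0. \tag{4}$$
The quotient $E'$ is regular and has the same invariants $c,y,w,m$ as $E$. Conversely, we may add trivial summands. So we assume $r=2$.

Let $E$ be regular of rank two. Put $m=m(E)\ge0$ and $k=c-m$. A nonzero section of $E(-m)$ vanishes on a finite scheme $Z$, of length $z$ say, and gives
$$0\to\mathcal O(m)\to E\to\mathcal I_Z(k)\to0. \tag{5}$$
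Here $k\ge0$ by global generation. Also $H^1(\mathcal I_Z(k-1))=0$, because $H^1(E(-1))=H^2(\mathcal O(m-1))=0$. Therefore
$$0\le z\le\tbinom{k+1}2,\qquad y=mk+z,\qquad w=\tbinom{m+1}2+\tbinom{k+1}2-z. \tag{6}$$

**Lemma 1.** *Let $m,k\ge0$ and $0\le z\le\binom{k+1}2$. Suppose that $k-m\le2$ or $z>\binom{k-m-1}2$. If $Z$ is a set of $z$ general points, there is an extension (5) in which $E$ is a regular bundle.*

*Proof.* By [HL, Thm. 5.1.1], a locally free extension exists provided that every curve of degree $k-m-3$ through all but one of the points of $Z$ contains $Z$. Under our hypothesis there are no such curves. The sheaf $\mathcal I_Z(k)$ is regular, since $Z$ imposes independent conditions on forms of degree $k-1$. The sheaf $\mathcal O(m)$ is also regular, and hence so is $E$. ∎

**Lemma 2.** *If $c\ge 1$ and $c^2/4\le y\le\binom{c+1}2$, there is a slope-semistable regular bundle $E$ of rank two with Chern classes $(c,y)$. If $w=\binom{c+1}2-y$ is even, it can be chosen with $m(E)(m(E)+1)\le w$.*

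*Proof.* Write $w=m(m+1)+\theta$ with $m\ge0$ and $0\le\theta\le2m+1$. Since $w\le\frac c2(\frac c2+1)$, we have $m\le c/2$. Put $k=c-m$, $n=k-m\ge0$ and $z=y-mk$. Then
$$\frac{n^2}4\le z\le\tbinom{k+1}2,\qquad z=\tbinom{n+1}2+mn-\theta .$$
If $n\le1$, the first inequality gives $z\ge\binom{n+1}2$. If $n\ge2$, the equation gives $z\ge\binom{n+1}2-1$. If moreover $w$ is even, then $\theta\le2m$, so $z\ge\binom{n+1}2$.

In all cases Lemma 1 provides a regular bundle $E$. For $t>m$ we have $H^0(E(-t))=H^0(\mathcal I_Z(k-t))$.

If $z\ge\binom{n+1}2$, then $Z$ lies on no curve of degree $n-1$, so $m(E)=m\le c/2$. This covers all cases with $w$ even. Otherwise $n\ge2$ and $Z$ lies on no curve of degree $n-2$, so $m(E)\le m+1\le c/2$. ∎

Now put
$$a_k=k(c-k),\qquad b_k=a_k+\tbinom{k+1}2=kc-\tbinom k2 .$$
Then $0=b_0<b_1<\dots<b_c=\binom{c+1}2$, and $a_k$ increases for $k\le c/2$. Moreover
$$a_{k+1}-b_k-1=c+1-\tbinom{k+3}2 .$$
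So the intervals (2) are exactly those intervals $(b_k,a_{k+1})$, $0\le k<c$, that contain an integer.

*Necessity.* By (6), $a_k\le y\le b_k$ for $k=c-m(E)$. In particular $0\le y\le\binom{c+1}2$. Suppose $b_j<y<a_{j+1}$ for some $0\le j<c$. Then $j<k$. Also $y<c^2/4$, so $E$ is not semistable and $k<c/2$. Hence $a_{j+1}\le a_k\le y$, a contradiction.

*Sufficiency.* If $y\ge c^2/4$, use Lemma 2. Otherwise let $k$ be the largest integer in $[0,c/2]$ with $a_k\le y$. Since $a_{\lfloor c/2\rfloor}=\lfloor c^2/4\rfloor\ge y$, either $y=a_k$ or $y<a_{k+1}$. As $y$ avoids (2), in both cases $y\le b_k$. Apply Lemma 1 with $m=c-k$ and $z=y-a_k$. ∎

**Remark.** The bundles used in [BM] do not suffice to prove Theorem B. For $c\ge9$ the pair $(c,3c-8)$ is $m$-effective, and $b_2<3c-8<a_4$ forces $m(E)=c-3$. Suppose $E$ were a quotient, by a trivial subbundle, of a sum $F$ of bundles $\mathcal O(i)$, $i\ge1$, and $T_{\mathbb P^2}(-1)$. Then $m(F)=c-3$. So $F=\mathcal O(c-3)\oplus F'$, with $F'$ regular and with Chern classes $(3,1)$. Theorems A and B exclude this.

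## 4. All nets with a given cokernel

Fix $\epsilon=\pm1$ and a regular bundle $E$. An *$\epsilon$-presentation* of $E$ is a pair $(A,\pi)$ with $A^t=\epsilon A$ for which (1) is exact. The group $GL(V)$ acts by $g\cdot(A,\pi)=(gAg^t,\pi g^{-1})$. Let
$$\beta(A,\pi)\in\operatorname{Ext}^2(E,E^*(-1))=H^2(E^*\otimes E^*(-1))$$
be the class of (1). Put $\mathcal S=(S^2E^*)(-1)$ if $\epsilon=-1$, and $\mathcal S=(\Lambda^2E^*)(-1)$ if $\epsilon=1$.

By Serre duality, a class $\beta\in H^2(\mathcal S)$ is a linear form on $H^0(S^2(E(-1)))$, respectively on $H^0(\Lambda^2(E(-1)))$. It induces a symmetric, respectively alternating, form on $W=H^0(E(-1))$. Call $\beta$ *nondegenerate* if this form is. Equivalently, cup product with $\beta$ is a bijection $W\to H^2(E^*(-2))=W^*$.

**Proposition 3.** *The map $(A,\pi)\mapsto\beta(A,\pi)$ is a bijection from $GL(V)$-orbits of $\epsilon$-presentations of $E$ to nondegenerate classes in $H^2(\mathcal S)$.*

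Thus congruence classes of nets with $A^t=\epsilon A$ and cokernel $E$ correspond to $\operatorname{Aut}(E)$-orbits of nondegenerate classes. The idea of recovering a matrix from its extension class by Beilinson's theorem comes from [BFM], where it is used on $\mathbb P^3$ and credited to Kuznetsov. For the role of the symmetry of the class, see also [BFL, §4].

*Proof.* Call an exact sequence
$$0\to E^*(-1)\xrightarrow{\,i\,}U\otimes\mathcal O(-1)\xrightarrow{\,a\,}V\otimes\mathcal O\xrightarrow{\,\pi\,}E\to0$$
a *linear extension*, and denote it by $(i,a,\pi)$. We begin with two observations.

(a) *If $(i,a,\pi)$ has class $\beta$, then $(\pi^t,\epsilon a^t,i^t)$ has class $-\epsilon\,\sigma\beta$, where $\sigma$ exchanges the two factors $E^*$.* Indeed, $\beta$ is the product of the classes of two short exact sequences. Dualizing transposes both classes, up to the same sign, and reverses their order. Classes of degree one anticommute, so $(\pi^t,a^t,i^t)$ has class $-\sigma\beta$. Multiplying the middle map by $\epsilon$ multiplies the class by $\epsilon$.

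(b) *Morphisms in the derived category between complexes of the form $[U\otimes\mathcal O(-1)\to V\otimes\mathcal O]$ are the same as chain maps.* This holds because there are no higher Ext groups between any two of $\mathcal O(-1),\mathcal O$, and $\operatorname{Hom}(\mathcal O,\mathcal O(-1))=0$. In particular, a quasi-isomorphism between such complexes is an isomorphism. Also, two linear extensions with the same class are isomorphic by a map that is the identity on both ends.

*The map is well defined.* For an $\epsilon$-presentation, (a) gives $\sigma\beta=-\epsilon\beta$, so $\beta\in H^2(\mathcal S)$. Twisting (1) by $\mathcal O(-1)$ makes both middle terms acyclic, so $\beta$ is nondegenerate. Clearly $\beta$ is constant on orbits.

*Injectivity.* Suppose $(A,\pi)$ and $(A',\pi')$ have the same class. By (b) there are $P,Q\in GL(V)$ with $A'=PAQ^t$ and $\pi'P=\pi'Q=\pi$. After acting on $(A',\pi')$ by $Q^{-1}$, we may assume $Q=1$. Then $\pi'=\pi=\pi P$ and $A'=PA$. Transposing gives $PA=AP^t$.

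Since $P$ is invertible, there is a polynomial $q$ with $q(P)^2=P$ and $q(1)=1$. Put $g=q(P)$. Then $gA=Ag^t$, so $gAg^t=PA=A'$. Also $\pi g=\pi$. Hence $g\cdot(A,\pi)=(A',\pi')$.

*Surjectivity.* Let $\beta\in H^2(\mathcal S)$ be nondegenerate. Complete it to a distinguished triangle
$$E^*(-1)[1]\to\mathcal C\to E\xrightarrow{\ \beta\ }E^*(-1)[2].$$
The sheaf $E(-1)$ has only $H^0$, and $E^*(-2)$ has only $H^2$. So nondegeneracy says that $R\Gamma(\mathcal C(-1))=0$. By Beilinson's theorem [Be], $(\mathcal O(-1),\mathcal O,\mathcal O(1))$ is a full exceptional collection. It follows that $\mathcal C$ is the cone of a morphism $U^\bullet\otimes\mathcal O(-1)\to V^\bullet\otimes\mathcal O$, with $U^\bullet$ and $V^\bullet$ graded vector spaces.

Restricting to a line $L$ gives $V^\bullet\cong R\Gamma(\mathcal C|_L)$ and $U^\bullet\cong R\Gamma(\mathcal C(-1)|_L)$. Since $E$ is globally generated, for $t=0,-1$ the bundle $E(t)|_L$ has only $H^0$, and $E^*(t-1)|_L$ has only $H^1$. So $U^\bullet$ and $V^\bullet$ lie in degree $0$. Thus $\beta$ is the class of a linear extension $(i,a,\pi)$.

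By (a), the extension $(\pi^t,\epsilon a^t,i^t)$ also has class $\beta$. By (b), there are $f_1:V^*\to U$ and $f_0:U^*\to V$ with
$$af_1=\epsilon f_0a^t,\qquad f_1\pi^t=i,\qquad \pi f_0=i^t .$$
Transposing shows that the pair $(f_0^t,f_1^t)$ satisfies the same equations as $(f_1,f_0)$. After averaging, we may assume $f_0=f_1^t$. This chain map is a quasi-isomorphism, so $f_1$ is invertible by (b). Then $(af_1,\pi)$ is an $\epsilon$-presentation with class $\beta$. ∎

## 5. Proof of Theorem C

Here $\epsilon=-1$, $r=2$, and we write $\Delta=4y-c^2$. Let $\mathcal R_c$ be the stack of regular rank two bundles with $c_1=c$. It is open in the stack of all rank two bundles.

Locally on $\mathbb P^2\times X_c$, the universal matrix is congruent to the sum of an invertible block and a $2\times2$ block. The latter vanishes because the Pfaffian does. So the universal cokernel is locally free, and it defines a morphism $\gamma:X_c\to\mathcal R_c$. The fibre of $\gamma$ over $E$ is the scheme $Y_E$ of presentations $(A,\pi)$ of $E$.

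**Proposition 4.** *The morphism $\gamma$ is smooth and surjective. Each fibre $Y_E$ is irreducible of dimension $\rho+4-\Delta$. If $E=\operatorname{coker}A$, then*
$$\dim T_AX_c=\rho+\dim\operatorname{Hom}(E,E(-3)).$$

*Proof.* Surjectivity is Theorem A. Fix a presentation $(A,\pi)$ and define the sheaf
$$\mathcal T=\{(\dot A,\dot\pi):\ \pi\dot A+\dot\pi A=0\}\subset\big(\Lambda^2V\otimes\mathcal O(1)\big)\oplus(V^*\otimes E).$$
We claim that there are exact sequences
$$0\to\mathcal S\to S^2V^*\otimes\mathcal O(-1)\to\operatorname{End}(V)\otimes\mathcal O\to\mathcal T\to0, \tag{7}$$
$$0\to\mathcal End\,E\to\mathcal T\to\Lambda^2V\otimes\mathcal O(1)\to(\Lambda^2E)(1)\to0. \tag{8}$$
In (7) the first map is induced by $\pi^t$, and the others are $s\mapsto As$ and $g\mapsto(gA+Ag^t,-\pi g)$. In (8) the maps are $\phi\mapsto(0,\phi\pi)$, the projection to $\dot A$, and $\Lambda^2\pi$.

To check exactness, choose local frames in which $A=\left(\begin{smallmatrix}J&0\\0&0\end{smallmatrix}\right)$ with $J$ invertible, and $\pi=(0\ \ 1)$. The equations of $\mathcal T$ become $\dot A_{21}=-\dot\pi_1J$ and $\dot A_{22}=0$. So $\dot A_{11},\dot\pi_1,\dot\pi_2$ are free coordinates on $\mathcal T$, which gives (8).

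In these coordinates, $g$ maps to $(g_{11}J+Jg_{11}^t,\,-g_{21},\,-g_{22})$. This map is onto. Its kernel consists of the matrices $\left(\begin{smallmatrix}Js_{11}&Js_{12}\\0&0\end{smallmatrix}\right)$ with $s_{11}$ symmetric. These are the matrices $As$ with $s$ symmetric, and $As=0$ exactly when $s$ reduces to its block $s_{22}$. This gives (7).

The sheaf $\mathcal O(-1)$ is acyclic, $\mathcal O$ has no higher cohomology, and $H^3$ vanishes on $\mathbb P^2$. So (7) gives $H^1(\mathcal T)=H^2(\mathcal T)=0$ and an exact sequence
$$0\to H^1(\mathcal S)\to\operatorname{End}(V)\to H^0(\mathcal T)\to H^2(\mathcal S)\to0. \tag{9}$$

*Smoothness.* Let $R'\to R$ be a surjection of local Artin $\mathbb C$-algebras with one-dimensional kernel. Let $(A_R,\pi_R)$ be a presentation of a bundle $E_R$ on $\mathbb P^2_R$, reducing to $(A,\pi)$, and let $E'$ be a lift of $E_R$ to $\mathbb P^2_{R'}$.

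Locally on $\mathbb P^2$ there are lifts $(A',\pi')$, with $A'$ skew, $\pi':V\otimes\mathcal O\to E'$ and $\pi'A'=0$. To find one, first lift $\pi_R$. Then lift the section $A_R$ of the bundle $(\Lambda^2\ker\pi_R)(1)$ to $(\Lambda^2\ker\pi')(1)$.

These local lifts form a torsor under $\mathcal T$. Since $H^1(\mathcal T)=0$, a global lift exists. By Nakayama's lemma it is a presentation of $E'$. So $\gamma$ is smooth.

*Dimensions.* Let $\mathcal N$ be the image of $\mathcal T$ in $\Lambda^2V\otimes\mathcal O(1)$. Its local equation $\dot A_{22}=0$ is the linearization of $\operatorname{Pf}=0$, so $T_AX_c=H^0(\mathcal N)$. By (8) we have $\chi(\mathcal N)=\rho$, $H^2(\mathcal N)=0$ and
$$H^1(\mathcal N)=H^2(\mathcal End\,E)=\operatorname{Hom}(E,E(-3))^* .$$
This gives the formula for $\dim T_AX_c$. Moreover $Y_E$ is smooth, of pure dimension
$$h^0(\mathcal T)=\chi(\mathcal T)=\rho+\chi(\mathcal End\,E)=\rho+4-\Delta .$$

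*Irreducibility.* The map $\operatorname{End}(V)\to H^0(\mathcal T)$ in (9) is the differential of the action of $GL(V)$. So every orbit in $Y_E$ has codimension $h^2(\mathcal S)$.

The class of the universal extension defines a morphism $\beta:Y_E\to H^2(\mathcal S)$. By Proposition 3, its nonempty fibres are single orbits. Hence every component of $Y_E$ dominates $H^2(\mathcal S)$, and a general fibre meets all components. That fibre is connected and $Y_E$ is smooth, so there is only one component. ∎

A smooth morphism is open. So Proposition 4 implies that the preimage under $\gamma$ of an irreducible locally closed substack is irreducible. We now stratify $\mathcal R_c$ by instability, following the approach of Strømme [St] to deformations of rank two bundles.

**Semistable strata.** Let $X_y^{ss}\subset X_c$ be the open set where $E$ is slope-semistable with $c_2=y$. By Lemma 2, it is nonempty exactly when $c^2/4\le y\le\binom{c+1}2$.

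Hirschowitz and Laszlo [HiL] proved that the stack of torsion-free sheaves $F$ on $\mathbb P^2$ with fixed rank and Chern classes and $\operatorname{Ext}^2(F,F(-1))=0$ is irreducible. Semistable bundles satisfy this vanishing by Serre duality. Hence $X_y^{ss}$ is irreducible, and its closure is a component. Since $\operatorname{Hom}(E,E(-3))=0$, the scheme $X_y^{ss}$ is smooth of dimension $\rho$.

**Unstable strata.** Let $0\le k<c/2$, and put $m=c-k$ and $\delta=c-2k\ge1$. Let $X_{k,z}$ be the locally closed set where $m(E)=m$ and $y=mk+z$. By (6) and Lemma 1, it is nonempty exactly when $0\le z\le\binom{k+1}2$. On it, $\Delta=4z-\delta^2$.

Its cokernels are the extensions (5) that are locally free and regular, and these are open conditions. We count parameters.

* The scheme $Z$ varies in the Hilbert scheme of $z$ points, which is irreducible of dimension $2z$.
* For every $Z$, the space $\operatorname{Ext}^1(\mathcal I_Z(k),\mathcal O(m))=H^1(\mathcal I_Z(-\delta-3))^*$ has dimension $z$.
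* Since $h^0(E(-m))=1$, the bundle $E$ determines (5) up to scaling each of its two ends.
* The automorphisms of an extension form the space $\operatorname{Hom}(\mathcal I_Z(k),\mathcal O(m))$, of dimension $\binom{\delta+2}2$.

So these bundles form an irreducible substack of dimension $3z-2-\binom{\delta+2}2$. By Proposition 4, $X_{k,z}$ is irreducible and
$$\dim X_{k,z}=\rho+\tbinom{\delta-1}2-z=\rho+\tfrac14\big((\delta-3)^2-5-\Delta\big). \tag{10}$$

**Which strata give components.** The finitely many irreducible sets $X_y^{ss}$ and $X_{k,z}$ partition $X_c$, so every component is the closure of one of them. If $z>\binom{\delta-1}2$, then $\dim X_{k,z}<\rho$, and its closure is not a component.

Suppose that $z\le\binom{\delta-1}2$ and that $X_{k,z}$ lies in the closure of another stratum. That stratum has the same $\Delta$, and its dimension is strictly greater than $\dim X_{k,z}\ge\rho$. So it is some $X_{k',z'}$ with $\delta'=c-2k'\ge3$. By semicontinuity of $m(E)$ we have $\delta'\le\delta$. But then (10) gives $\dim X_{k',z'}\le\dim X_{k,z}$, a contradiction. Hence the closure of $X_{k,z}$ is a component.

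**Reducedness.** On $X_{k,z}$, every map $E\to E(-3)$ kills $\mathcal O(m)$, since $H^0(E(-m-3))=0$. Therefore
$$\operatorname{Hom}(E,E(-3))=H^0(E(-k-3))=H^0(\mathcal O(\delta-3)),$$
which has dimension $\binom{\delta-1}2$. So $\dim T_AX_c=\dim X_{k,z}+z$ at every point of $X_{k,z}$. The corresponding component is generically reduced exactly when $z=0$. ∎

## 6. Proof of Theorem D

Regularity is necessary, as in §2. So let $E$ be regular, and put $m=m(E)$ and $W=H^0(E(-1))$. By Proposition 3, we must decide when some linear form on $H^0(\Lambda^2(E(-1)))$ induces a nondegenerate alternating form on $W$.

Suppose one does. Then $w$ is even. The sections of a subsheaf $\mathcal O(m-1)\subset E(-1)$ form an isotropic subspace, so $\binom{m+1}2\le w/2$.

Conversely, assume these two conditions. The following argument adapts an idea from Lovász's work on independent families of lines [Lo]. Consider the irreducible variety of triples $(p,\xi,\eta)$, where $\xi,\eta$ are linear forms on the fibre of $E(-1)$ at $p$. By evaluation, a triple gives a linear form $\xi\wedge\eta$ on $H^0(\Lambda^2(E(-1)))$ and a subspace $L=\langle\xi,\eta\rangle\subset W^*$. No proper subspace of $W^*$ contains the general $L$.

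Let $s$ be the largest integer such that $s$ general subspaces $L$ span a space of dimension $2s$. If $2s=w$, the sum of the $s$ corresponding forms $\xi\wedge\eta$ is nondegenerate, and we are done. Suppose instead that $2s+2\le w$.

*Claim. There is a subspace $K\subset W^*$ of dimension at most $s$ such that $\dim (L+K)/K\le1$ for general $L$.*

If $s=0$, take $K=0$. Let $s\ge1$. A general $L$ meets the span of $s$ general ones, and is not contained in any given proper subspace. So $s+1$ general subspaces span a space of dimension $2s+1$, and $s+2$ span one of dimension $2s+2$.

Fix general $L_1,\dots,L_{s+1}$. Up to scale there is one relation $\ell_1+\dots+\ell_{s+1}=0$ with $\ell_i\in L_i$. All the $\ell_i$ are nonzero, because any $s$ of the $L_i$ are independent. Put $K=\langle\ell_1,\dots,\ell_s\rangle$.

For a further general $L$, the relations among $L_1,\dots,L_{s+1},L$ form a two-dimensional space. The kernel of its projection to $L_i$ consists of the relations among the other $s+1$ subspaces, so it has dimension one. The image of this projection is therefore $\mathbb C\ell_i$. Hence the relation among $L_1,\dots,L_s,L$ expresses a nonzero vector of $L$ as an element of $K$. This proves the Claim.

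By the Claim, the sections in $K^\perp\subset W$ span a space of dimension at most one in the general fibre of $E(-1)$. So they lie in a saturated subsheaf of rank one, which is a line bundle $\mathcal O(t-1)$ with $t\le m$. Then
$$w/2<w-s\le\dim K^\perp\le\tbinom{m+1}2,$$
a contradiction. This proves the first assertion of Theorem D.

For the second assertion, (4) reduces us to rank two. By (6), the inequality $m(m+1)\le w$ forces $m\le k$. So $E$ is semistable and $y\ge c^2/4$. The other two conditions on $y$ say that $w$ is nonnegative and even. Conversely, Lemma 2 provides a suitable bundle for every such $y$. ∎
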